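# Tight complexity bounds for one-dimensional free-fermionic lattice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometrically local circuit cost measures how much nearest-neighbor interaction is needed to produce a unitary. We prove a new lower bound on it, valid for every unitary on a chain, and use it to determine the cost of free-fermion dynamics on $L$ sites. For hopping $r^{-\alpha}$ with any finite $\alpha>0$, the cost of $e^{-iHt}$ is $\Theta(L^2)$ at all but an exponentially small fraction of times, starting from exponentially short times. The entanglement bound can therefore be too small by a factor $L/\ln^3L$. Gradual growth appears when an error is allowed. Up to logarithms, the cost before saturation is then $L^{2-\gamma}t^\gamma$, with $\gamma=1/(2-\alpha)$ for $\alpha<1$ and $\gamma=1$ otherwise. The entanglement bound obeys the same law, and the Néel state maximizes it up to logarithms. For the tight-binding model the exact cost is $\Theta(Lt)$ and saturates at $\Theta(L^2)$. All lower bounds allow non-Gaussian controls.

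## I. Introduction

Complexity asks for the cheapest way of performing a task. For quantum dynamics, Nielsen's geometric approach [1] turns this into a search for the shortest control path that generates a given unitary. Upper bounds need only one good path. Lower bounds must exclude all shortcuts, and the two rarely meet.

Eisert [2] showed that the cost on a chain is at least a constant times the entanglement generated from a product state, summed over all cuts. Aravinda and Modak [3] named this sum the geometric entanglement capacity (GEC) and studied it for free fermions. For the tight-binding model they obtained linear growth and saturation from the quasiparticle picture, together with a linear upper bound on the cost. For power-law hopping their numerics indicated sublinear growth, close to $t^{1/2}$ at $\alpha=1/2$. In both models the Néel state appeared to give the fastest growth. The cost of the long-range model was left undetermined.

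Later bounds also treat one cut at a time, through binding complexity [4], Schatten norms of reduced states [5], or the Choi state of a Gaussian unitary [6]. Kim et al. [7] proved that the interaction across one cut limits the growth of Rényi entropies of index at least $1/2$, and that this fails for smaller indices. Optimal gate counts are known for preparing Gaussian states [8]. Gate counts do not bound the cost from below, however, since a gate of small angle is almost free. Exponential late-time complexity has been proved for generic local Hamiltonians [9], whereas free fermions never need more than $O(L^2)$ gates [10].

Here we ask how large the cost of free-fermion dynamics actually is. Our tool is an inequality that uses many adjacent cuts together and detects exponentially small transmission amplitudes (Theorem 1). It shows that Givens circuits compete with arbitrary control paths (Theorem 2). It also gives our main result: for power-law hopping, the cost saturates at order $L^2$ almost instantly (Theorem 4). We further prove that the GEC follows the cost of *approximate* implementation, and we determine their common growth exponent (Theorem 3).

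Section II defines the cost and proves the general inequality. Section III introduces the model and its circuits. Section IV treats the growth law and then the exact long-range cost. Section V concludes.

## II. Geometrically local circuit cost

Consider an open chain of $L$ qubits. Let $P_j$ run over the one-site Pauli operators and their products on adjacent sites. Ignoring global phases, the cost of $U$ is

$$
C_g(U)=\inf\Big\{\int_0^1\sum_j|y_j(s)|\,ds:\ U=\mathcal T e^{-i\int_0^1\sum_j y_j(s)P_j\,ds}\Big\}. \tag{1}
$$

Another fixed spanning set of two-site generators changes $C_g$ by at most a constant factor. Continuous and piecewise continuous controls give the same infimum, by reparametrization.

The cost at precision $\varepsilon$ is $C_g^\varepsilon(U)=\inf\{C_g(V):\|V-U\|\le\varepsilon\}$. Paths can be reversed and concatenated. Hence, for $U(t)=e^{-iHt}$ and $\varepsilon\ge0$,

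$$
C_g^{2\varepsilon}(U(t-s))\le C_g^\varepsilon(U(t))+C_g^\varepsilon(U(s)). \tag{2}
$$

For a product state $\phi$, the GEC is $E_g(U,\phi)=\sum_{x=1}^{L-1}S_x(U\phi)$. Here $S_x$ is the entanglement entropy in bits across bond $x$, which joins sites $x$ and $x+1$.

Given a control path, let $w_x$ be the cost spent on the two-site generators of bond $x$. The total cost is at least $\sum_xw_x$. Take two regions $A=\{1,\dots,a\}$ and $B=\{a+m,\dots,L\}$, separated by $m\ge1$ bonds, and define

$$
K=\langle 0_{\bar B}|\,U\,|0_{\bar A}\rangle:\ \mathcal H_A\to\mathcal H_B .
$$

In $K$, all inputs outside $A$ and all outputs outside $B$ are fixed to $|0\rangle$.

**Theorem 1.** *Every control path generating $U$ satisfies*

$$
\sum_{x=a}^{a+m-1}w_x\ \ge\ \frac1p\ln \mathrm{Tr}\,|K|^p,\qquad p=\frac{2}{m+1}. \tag{3}
$$

*Moreover, if $\phi$ is a product state and the state $\psi$ has largest Schmidt coefficient $s_x$ across bond $x$, then*

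$$
|\langle\psi|U|\phi\rangle|\le e^{w_x}s_x. \tag{4}
$$

Equation (4) is a form of the Rényi-$1/2$ bound of Ref. [7]. The new statement is Eq. (3), where $p$ tends to zero as the separation grows. Its proof draws on transverse contraction [11] and on the use of many adjacent cuts in area-law arguments [12].

*Proof.* By the Trotter formula and continuity, it suffices to treat a finite product of gates $e^{-i\theta P_j}$, with $w_x$ the sum of $|\theta|$ on bond $x$.

Expand each two-site gate on the $m$ bonds as $\cos\theta\,I-i\sin\theta\,P\otimes P'$. On the $j$th of these bonds, record the chosen terms in a binary string $b_j$, and let $f_j(b_j)$ be the product of their coefficients. Then

$$
\Omega_j:=\sum_{b_j}|f_j(b_j)|=\prod\big(|\cos\theta|+|\sin\theta|\big)\le e^{w_{a+j-1}} .
$$

Once the strings are fixed, the circuit factorizes over $A$, the $m-1$ intermediate sites, and $B$:

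$$
U=\sum_{b_1,\dots,b_m}\prod_j f_j(b_j)\;V_0(b_1)\otimes V_1(b_1,b_2)\otimes\cdots\otimes V_m(b_m),
$$

with every $V_j$ unitary. Fix a square root of each $f_j(b_j)$. Then $K=T_m\cdots T_1T_0$, where

$$
\begin{aligned}
\langle b_1|T_0&=\sqrt{f_1(b_1)}\;\langle0|V_0(b_1),\\
\langle b_{j+1}|T_j|b_j\rangle&=\sqrt{f_{j+1}(b_{j+1})}\sqrt{f_j(b_j)}\;\langle0|V_j(b_j,b_{j+1})|0\rangle\qquad(0<j<m),\\
T_m|b_m\rangle&=\sqrt{f_m(b_m)}\;V_m(b_m)|0\rangle .
\end{aligned}
$$

The squared Hilbert–Schmidt norms are at most $\Omega_1$, $\Omega_j\Omega_{j+1}$ and $\Omega_m$, respectively. Hölder's inequality $\|XY\|_p\le\|X\|_q\|Y\|_r$, with $1/p=1/q+1/r$, holds for all positive Schatten indices [13]. Applying it to the $m+1$ factors gives

$$
\|K\|_{2/(m+1)}\le\prod_{j=0}^m\|T_j\|_2\le\prod_{j=1}^m\Omega_j ,
$$

which proves Eq. (3).

For Eq. (4), expand on bond $x$ alone. This writes $U\phi$ as a combination of unit vectors that factorize across the bond, with coefficients of total modulus at most $e^{w_x}$. Each vector has overlap at most $s_x$ with $\psi$. ∎

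## III. Model

We take spinless fermions on an open chain of even length $L$, mapped to qubits by the Jordan–Wigner transformation:

$$
H=\sum_{i,j}h_{ij}\hat c_i^\dagger\hat c_j,\qquad h_{ij}=-|i-j|^{-\alpha}\ \ (i\ne j),\qquad h_{ii}=0. \tag{5}
$$

This is the model of Ref. [3], up to a factor of two in the unit of time. The tight-binding model is the case $\alpha=\infty$. For finite $\alpha>0$ we will use

$$
r^{-\alpha}=\int_0^\infty e^{-r\lambda}\,d\mu(\lambda),\qquad d\mu=\lambda^{\alpha-1}d\lambda/\Gamma(\alpha). \tag{6}
$$

The positive constants $c,C$, and those implied by $O$, $\Theta$ and $\asymp$, depend only on $\alpha$.

An $L\times L$ unitary $u$ defines a Gaussian unitary $\hat u$, which fixes the vacuum and sends $\hat c_j^\dagger$ to $\sum_iu_{ij}\hat c_i^\dagger$. In particular, $U(t)=\hat u$ for $u=e^{-iht}$.

The matrix elements of $\hat u$ between occupation states are the minors of $u$. Hence $K$ is the direct sum of the exterior powers of the block $u_{BA}$. Its singular values are the products over subsets of the singular values $\sigma_i$ of that block, and Eq. (3) becomes

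$$
\sum_{x=a}^{a+m-1}w_x\ \ge\ \frac{m+1}{2}\sum_i\ln\!\Big(1+\sigma_i(u_{BA})^{2/(m+1)}\Big). \tag{7}
$$

The control path need not be Gaussian.

For upper bounds we use Givens rotations. Each combines a real rotation $e^{-i\theta(XY-YX)/2}$ of adjacent modes, with $|\theta|\le\pi/2$, and a one-site phase. Each part costs at most $\pi/2$.

Call a unitary matrix a *staircase* if its $j$th column is supported on $[1,x_j]$, where $x_j\ge j$ is nondecreasing. A staircase can be diagonalized column by column. Once the first $j-1$ columns are diagonal, column $j$ is supported on $[j,x_j]$. One rotation on each of the bonds $x_j-1,\dots,j$ clears it and respects the supports of later columns. Taking $x_j=L$ recovers the known decomposition into $L(L-1)/2$ rotations and $L$ phases [10], so

$$
C_g(\hat u)\le \pi L^2/2 . \tag{8}
$$

Let $u_x$ be the block of $u$ with rows $>x$ and columns $\le x$. Let $r_x(\delta)$ count its singular values above $\delta$.

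**Theorem 2.** *Let $0<\varepsilon\le1$ and $\delta=\varepsilon/(6L^{3/2})$. Every $\hat u$ is within $\varepsilon$ of a circuit with $L$ phases and at most $2r_x(\delta)$ Givens rotations on each bond $x$. Conversely,*

$$
C_g(\hat u)\ge\frac1{16}\sum_x\big[r_x(\delta)-\ln(1/\delta)\big]_+ . \tag{9}
$$

*The circuit therefore has at most $32\,C_g(\hat u)+2L\ln(1/\delta)$ rotations.*

Givens representations of unitaries with low-rank blocks are known in numerical linear algebra [14]. We need a version with error control, and Eq. (9) compares it with arbitrary control paths.

*Proof.* Set $r_L=0$ and $x_j=\min\{x:x-r_x\ge j\}$. The block $u_{x_j}$ has norm at most $\delta$ on a subspace of dimension at least $j$. We can thus choose orthonormal vectors $v_1,\dots,v_L$ successively, with $v_j$ supported on $[1,x_j]$ and $\|u_{x_j}v_j\|\le\delta$.

Let $y_j'$ be the truncation of $y_j=uv_j$ to $[1,x_j]$, and let $q_j$ be the Gram–Schmidt orthonormalization of the $y_j'$. Both $V=(v_j)$ and $Q=(q_j)$ are staircases. Each uses bond $x$ once for every $j$ with $j\le x<x_j$. Since $j\le x-r_x$ implies $x_j\le x$, there are at most $r_x$ such $j$.

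To bound the error, note that the matrices $(y_j')$ and $(y_j)$ differ in norm by at most $\eta=\sqrt L\,\delta\le1/6$. A unit vector in the span of $y_1',\dots,y_{j-1}'$ therefore has overlap at most $\eta/(1-\eta)\le2\eta$ with $y_j$. The unnormalized Gram–Schmidt vector is then within $\delta+2\eta\le3\eta$ of $y_j$, so $\|q_j-y_j\|\le6\eta$.

Thus $u'=QV^\dagger$ satisfies $\|u'-u\|_1\le6L\eta=\varepsilon$. Applying $|1-\prod z_i|\le\sum|1-z_i|$ to subsets of the eigenvalues of $u^\dagger u'$ gives $\|\hat u'-\hat u\|\le\varepsilon$.

For the converse, divide the bonds from the left into windows of $m=\lceil\ln(1/\delta)\rceil$ bonds. If $x$ lies in a window, the block $u_{BA}$ of that window arises from $u_x$ by deleting $m-1$ rows and columns in total. By interlacing, it has at least $r_x-m+1$ singular values above $\delta$.

Each of these contributes at least $\ln(1+e^{-2})>1/8$ to the sum in Eq. (7). The window therefore costs at least $\frac m{16}\max_x[r_x-m+1]_+$, with the maximum taken over its bonds. Any leftover bonds have $r_x\le L-x\le m-1$ and contribute nothing to Eq. (9). Summing over windows proves the claim. ∎

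## IV. Results

### A. Growth law for tight-binding and long-range models

Define

$$
\gamma=\begin{cases}1/(2-\alpha),&0<\alpha<1,\\ 1,&1\le\alpha\le\infty,\end{cases}\qquad\qquad n=L\,(t/L)^\gamma .
$$

**Theorem 3.** *There are constants $n_0\ge1$ and $0<c_0\le1$, depending only on $\alpha$, such that for $n_0\le n\le c_0L$ and $0<\varepsilon\le1/2$,*

$$
cLn\le C_g^\varepsilon(U(t))\le CLn\ln^3(L/\varepsilon), \tag{10}
$$

$$
cLn\le E_g(U(t),\text{Néel})\le\max_\phi E_g(U(t),\phi)\le CLn\ln^3L . \tag{11}
$$

The exponent agrees with a quasiparticle estimate: the velocity diverges as $k^{\alpha-2}$, so modes with $k\lesssim(t/L)^{1/(2-\alpha)}$ have crossed the chain. Buyskikh et al. [15] traced sublinear entanglement growth to these modes in a related model. Linear growth for short-range free fermions was derived in Ref. [16]. The proof below does not assume the quasiparticle picture.

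*Proof of the lower bounds.*

**Step 1: reduction to a commutator.** Let $S=\mathrm{diag}((-1)^j)$ and $W=uSu^\dagger$. The evolved Néel state has one-body projector $(1+W)/2$. Its reduced state on $[1,x]$ consists of independent modes, whose occupations $\nu_i$ are the eigenvalues of the restricted projector [17]. Put

$$
F_x=\sum_i\nu_i(1-\nu_i)=\frac14\sum_{i\le x<j}|W_{ij}|^2 .
$$

The binary entropy is at least $4\nu(1-\nu)$, so $S_x\ge4F_x$. Also, $s_x^2=\prod_i\max(\nu_i,1-\nu_i)\le e^{-F_x}$.

A unitary within $1/2$ of $U(t)$ maps the Néel state to a state with overlap at least $1/2$ with the correct one. By Eq. (4), any path generating it has $w_x\ge F_x/2-\ln2$. For large $n_0$, both lower bounds thus follow from $\sum_xF_x\ge cLn$.

For $q>0$, let $M=\mathrm{diag}(e^{iqj})$. Since $|e^{i\theta}-1|^2\le2|\theta|$,

$$
\sum_xF_x=\frac18\sum_{i,j}|i-j|\,|W_{ij}|^2\ \ge\ \frac{\|[W,M]\|_2^2}{16q}. \tag{12}
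$$

**Step 2: approximate eigenvectors.** Let $g_j=\min(j,L+1-j)$ on the chain and $g_j=0$ outside it. Then $\|g\|^2\ge L^3/12$. Define $\phi_k(j)=e^{ikj}g_j/\|g\|$. For $k\notin2\pi\mathbb Z$ and $\zeta=e^{-\lambda+ik}$, set

$$
\xi(k)=-2\,\mathrm{Re}\!\int\frac{\zeta\,d\mu}{1-\zeta},\qquad
\beta(k)=\int\frac{|\zeta|\,d\mu}{|1-\zeta|^2}=\int\frac{d\mu}{2(\cosh\lambda-\cos k)} .
$$

Write $d_r=g_{j+r}-g_{j+r-1}$. These differences are bounded by $1$ and have total variation at most $4$. Two summations by parts give

$$
\Big|\sum_{r\ge1}\zeta^r(g_{j+r}-g_j)\Big|
=\frac{\big|\zeta d_1+\sum_{r\ge2}\zeta^r(d_r-d_{r-1})\big|}{|1-\zeta|^2}
\le\frac{5|\zeta|}{|1-\zeta|^2}.
$$

The same bound holds for hops to the left. By Eq. (6), each component of $(h-\xi(k))\phi_k$ has modulus at most $10\beta(k)/\|g\|$. Hence

$$
\|(h-\xi(k))\phi_k\|\le35\,\beta(k)/L .
$$

For $\alpha=\infty$ this holds directly, with $\xi=-2\cos k$ and $\beta=1$.

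Let $\omega(k)=\xi(k)-\xi(k+\pi)$. Since $S\phi_k=\phi_{k+\pi}$, Duhamel's formula gives

$$
\|W\phi_k-e^{it\omega(k)}\phi_{k+\pi}\|\le35\,t\,[\beta(k)+\beta(k+\pi)]/L . \tag{13}
$$

**Step 3: velocities.** We have $\omega'(k)=\xi'(k)+\xi'(\pi-k)$. For finite $\alpha$,

$$
\xi'(k)=\int\frac{\sinh\lambda\,\sin k}{(\cosh\lambda-\cos k)^2}\,d\mu>0\qquad(0<k<\pi).
$$

For $\lambda\le1$ we have $\cosh\lambda-\cos k\asymp\lambda^2+k^2$, while $\lambda>1$ contributes $O(1)$ to $\xi'$ and $\beta$. If $\alpha<1$ and $0<k\le3/2$, rescaling $\lambda$ by $k$ gives $\xi'(k)\asymp\beta(k)\asymp k^{\alpha-2}$. In this range $\xi'(\pi-k)$ and $\beta(k+\pi)$ are bounded.

Consequently, for some constant $b\in(0,1]$,

$$
bv\le\omega'(k)\le v,\qquad \beta(k)+\beta(k+\pi)\le v\qquad(\kappa\le k\le3\kappa). \tag{14}
$$

For $\alpha<1$ this holds for every $\kappa\le1/2$, with $v=C\kappa^{\alpha-2}$. We then fix $\kappa$ by $tv=bL/280$, which gives $\kappa\asymp n/L$. For $1\le\alpha\le\infty$, continuity and positivity give Eq. (14) with $\kappa=1/2$ and constant $v$.

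In both cases $\kappa tv\asymp n$. Taking $n_0$ large and $c_0$ small ensures

$$
\kappa\le1/2,\qquad 1/\kappa\le tv\le bL/280 .
$$

**Step 4: summing over momenta.** Choose $q=1/(tv)\le\kappa$. For $k\in[\kappa,2\kappa]$, the phase $t[\omega(k+q)-\omega(k)]$ lies in $[b,1]$. The error in Eq. (13) is at most $b/8$ at both $k$ and $k+q$. Since $M\phi_k=\phi_{k+q}$,

$$
\|[W,M]\phi_k\|\ge2\sin(b/2)-b/4\ge b/2 .
$$

Because $L\kappa\ge280$, at least $L\kappa/7$ of the momenta $2\pi l/L$ lie in $[\kappa,2\kappa]$. Summed over all $L$ such momenta in $[0,2\pi)$,

$$
\sum_k|\phi_k\rangle\langle\phi_k|=L\,\mathrm{diag}(g_j^2)/\|g\|^2\le3 .
$$

Hence $\|[W,M]\|_2^2\ge b^2L\kappa/84$. Equation (12) now gives $\sum_xF_x\ge cL\kappa tv\asymp Ln$, as required.

*Proof of the upper bounds.* Put $\Lambda=\ln(L/\varepsilon)$, take $\delta$ as in Theorem 2, and fix a cut $x$. We show that $r_x(\delta)=O(n\Lambda^3)$.

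**Step 1: compressing the hopping across the cut.** We use a standard multipole expansion. The block $h_x$ has entries $-(y+j)^{-\alpha}$, with $y\ge1$ and $j\ge0$. For rows $2^s\le y<2^{s+1}$, expand about $y_0=3\cdot2^{s-1}$. The expansion parameter $|y-y_0|/(y_0+j)$ is at most $1/3$.

Keeping $N$ terms gives rank at most $N$ for each dyadic group of rows, with entrywise error $O(2^{-N})$. Take $N=O(\Lambda)$ and replace $h_x$ and its adjoint by these approximations. This yields a Hermitian $\tilde h$ with

$$
\|\tilde h-h\|\le\delta/(2L),\qquad \rho:=\mathrm{rank}\,\tilde h_x=O(\Lambda^2).
$$

For $\alpha=\infty$, take $\tilde h=h$. Since $t\le L$, we have $\|e^{-i\tilde ht}-u\|\le\delta/2$.

**Step 2: counting large eigenvalues.** We claim that all but $n+1$ eigenvalues of $\tilde h$ lie in an interval $[-E,E]$ with $tE=O(n\Lambda)$. For $\alpha\ge1$ this follows from $\|\tilde h\|=O(\ln L)$.

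For $\alpha<1$, divide the chain into blocks of length $\ell=\lceil L/n\rceil$. Let $i_0$ be the first site of the block containing $i$, and define $h'_{ij}=-\max(|i_0-j|,\ell)^{-\alpha}$. This matrix has rank at most $n+1$, and

$$
|h_{ij}-h'_{ij}|\le\begin{cases}|h_{ij}|+\ell^{-\alpha},&|i-j|\le2\ell,\\ \alpha\ell\,(|i-j|/2)^{-1-\alpha},&|i-j|>2\ell .\end{cases}
$$

The row and column sums are $O(\ell^{1-\alpha})$, so $E:=\|\tilde h-h'\|=O(\ell^{1-\alpha})$. At most $n+1$ singular values of $\tilde h$ exceed $E$. Since $t=L(n/L)^{2-\alpha}$, we get $tE=O(n)$.

**Step 3: polynomial approximation.** Let $f$ be the Taylor polynomial of $e^{-itz}$ of degree $d=\lceil e^2tE+\ln(2/\delta)\rceil=O(n\Lambda)$. Its error on $[-E,E]$ is at most $\delta/2$. Thus $u$ is within $\delta$ of the sum of $f(\tilde h)$ and a matrix of rank at most $n+1$.

Let $\tilde h_R$ be the restriction of $\tilde h$ to the right of the cut. By induction on the power of $\tilde h$, the range of the block $f(\tilde h)_x$ lies in the span of the ranges of $\tilde h_R^{\,s}\tilde h_x$ for $0\le s<d$. Therefore

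$$
r_x(\delta)\le d\rho+n+1=O(n\Lambda^3).
$$

Theorem 2 now gives the upper bound in Eq. (10).

For Eq. (11), take $\varepsilon=1/L$. Acting on any product state, the approximating circuit creates Schmidt rank at most $4^{2r_x}$ across bond $x$. By the Fannes inequality, its entropy differs from the true one by $O(1)$. Summing over $x$ completes the proof. ∎

At $\alpha=1/2$ the asymptotic exponent is thus $2/3$. The value $1/2$ fitted at $L=100$ in Ref. [3] does not persist for large systems.

**Tight-binding model.** For $\alpha=\infty$ and large $L$, the exact cost is determined without logarithmic loss:

$$
cLt\le C_g(U(t))\le(L-1)t,\qquad 0\le t\le c_0L . \tag{15}
$$

The upper bound, noted in Ref. [3], uses $H$ itself as the control. For $t\ge n_0$ the lower bound follows from Eq. (10). For smaller $t>0$, choose an integer $j$ with $jt\in[n_0,2n_0]$ and use $jC_g(U(t))\ge C_g(U(jt))$.

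At short times the constant is also sharp. Equation (7) with $m=1$ and $|u_{x+1,x}|\ge t-2t^2$ gives $C_g(U(t))=(L-1)t\,[1-O(t)]$, uniformly in $L$.

**Saturation.** Let $0<\alpha\le\infty$, $0\le\varepsilon\le1/4$ and $T=c_0^{1/\gamma}L$. Fix $\eta\in(0,1)$ and take $L$ large. By Eqs. (2) and (10), two times separated by between $\eta T$ and $T$ cannot both have $C_g^\varepsilon<c\eta^\gamma L^2$. In every time interval of length $T$, the cost therefore lies between $c\eta^\gamma L^2$ and $\pi L^2/2$, except on a fraction $\eta$.

### B. Long-range hopping model: exact cost

For finite $\alpha$, the exact cost in Eq. (1) does not follow this growth law.

**Theorem 4.** *Let $0<\alpha<\infty$ and let $L\ge L_0(\alpha)$. In every time interval of length $e^{-0.3L}$,*

$$
\frac{L^2}{1000}\le C_g(U(t))\le\frac{\pi L^2}{2} \tag{16}
$$

*holds outside one subinterval of length $e^{-0.4L}$. Hence it holds for all but a fraction $2e^{-L/10}$ of any longer interval. It also holds for every $t\in[e^{-0.4L},e^{-0.3L}]$.*

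*Proof.* The upper bound is Eq. (8). For the lower bound, let $A$ and $B$ be the first and last $a=\lfloor L/50\rfloor$ sites. Then $m=L-2a+1$ satisfies $0.96L\le m\le L$. After reversing its columns, $-h_{BA}$ is the Hankel matrix

$$
G_{ij}=(m+i+j)^{-\alpha},\qquad 0\le i,j<a .
$$

**Step 1: the smallest eigenvalue of $G$.** Associate to $f\in\mathbb C^a$ the polynomial $f(z)=\sum_jf_jz^j$. By Eq. (6),

$$
f^\dagger Gf=\int e^{-m\lambda}|f(e^{-\lambda})|^2d\mu\ \ge\ c\,(0.96)^L\int_{0.96}^{0.98}|f(z)|^2dz .
$$

The orthonormal Legendre polynomials on this interval are $\sqrt{50(2j+1)}\,\mathsf P_j(100z-97)$. Laplace's formula

$$
\mathsf P_j(y)=\frac1\pi\int_0^\pi\big(y+\sqrt{y^2-1}\cos\varphi\big)^j d\varphi
$$

gives $|\mathsf P_j(100z-97)|\le395^j$ for $|z|=1$. Expanding $f$ in these polynomials and using the Parseval and Cauchy–Schwarz relations, we obtain

$$
\|f\|^2\le\max_{|z|=1}|f(z)|^2\le50a^2\,395^{2a}\int_{0.96}^{0.98}|f(z)|^2dz .
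$$

Now $\ln(1/0.96)+\frac1{25}\ln395<0.281$. For large $L$, all eigenvalues of $G$ are therefore at least $e^{-0.29L}$.

**Step 2: exponentially short times.** Suppose $e^{-0.4L}\le|t|\le e^{-0.3L}$. Since $\|h\|\le L$, for large $L$ we have

$$
\|e^{-iht}-I+iht\|\le\tfrac12t^2L^2\le\tfrac12|t|e^{-0.29L}.
$$

All $a$ singular values of $u_{BA}$ are then at least $\frac12|t|e^{-0.29L}\ge\frac12e^{-0.69L}$.

In Eq. (7) they are raised to a power no larger than $1/(0.48L)$. Since $e^{-0.69/0.48}>0.237$, each resulting number exceeds $0.235$ for large $L$. Hence

$$
C_g(U(t))\ge0.48L\,\lfloor L/50\rfloor\ln(1.235)>L^2/500 . \tag{17}
$$

**Step 3: all times.** Suppose $t$ and $s$ lie in an interval of length $e^{-0.3L}$ and both have cost below $L^2/1000$. Equation (2) gives $C_g(U(t-s))<L^2/500$. By Eq. (17), this forces $|t-s|<e^{-0.4L}$. All such times therefore fit in one subinterval of that length. ∎

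Some exceptional times are unavoidable, because the evolution starts at the identity and recurs arbitrarily close to it.

For $1\le\alpha<\infty$ and most $t\in[n_0,2n_0]$, Theorem 4 gives a cost of order $L^2$. At the same times, Eq. (11) limits the GEC of every product state to $O(L\ln^3L)$. No choice of initial product state can close this gap.

## V. Conclusions

We have determined the geometrically local cost of power-law hopping dynamics up to an absolute constant factor, at all but an exponentially small fraction of times. The hopping connects order $L$ modes across order $L$ bonds. Reproducing these amplitudes exactly takes a constant cost per mode and bond, even when the amplitudes are exponentially small. The tight-binding model instead shows linear growth followed by saturation at order $L^2$.

The gradual growth of the GEC describes the cost at finite precision. Up to logarithms, both scale as $L^{2-\gamma}t^\gamma$, and the Néel state attains this scale. The onset of a sublinear exponent is at $\alpha=1$.

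Theorem 3 leaves a factor $\ln^3$ between its upper and lower bounds, so it does not settle whether the Néel state is exactly optimal. We have not optimized the constants or the size threshold in Theorem 4. Since Theorem 1 holds for every unitary, it can also be applied to interacting chains whenever the singular values of $K$ can be estimated.
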